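# Connected complete metric spaces whose small subspaces are zero-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Vovk and Wójcik proved that every connected sequential space is a monotone quotient of a connected complete metric space whose subspaces of density less than $\mathfrak c$ are zero-dimensional. We replace "less than $\mathfrak c$" by "at most $\kappa$" for every $\kappa$ such that $\kappa^+$ is not $\omega_1$-strongly compact, and show that no other $\kappa$ is possible. The space can be taken isometrically homogeneous, and the map can be taken open if the target is completely metrizable. We also construct nonseparably connected complete metric spaces of density $\aleph_1$ in ZFC, a complete example in ZF, and a locally connected example that is a group.

## 1. Introduction

All maps between spaces are continuous. We write $\operatorname{dens}A$ for the density of $A$, taken to be at least $\aleph_0$. A map is *monotone* if its fibres are connected. A surjection $\pi$ is *hereditarily quotient* if $x\in\operatorname{Int}\pi(U)$ whenever $U$ is an open set containing $\pi^{-1}(x)$.

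A connected space with more than one point is *nonseparably connected* if its separable connected subsets have at most one point. A metric $d$ is *economical* if $|d(A\times A)|\le\operatorname{dens}A$ for every subspace $A$. A metric space is *isometrically homogeneous* if its isometry group acts transitively.

### Known results

Nonseparably connected metric spaces were constructed by Pol [10], Simon [13], and Morayne and Wójcik [9], whose example is a group. None of these is completely metrizable.

Banakh, Vovk and Wójcik [3] proved that every connected first countable space is the image of a connected complete economical metric space under a monotone hereditarily quotient map. The strongest result I know is their extension to sequential spaces:

> **[4, Theorem 1.1].** Each (connected) sequential space is the image of a (connected) economical complete metric space under a monotone quotient map.

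In an economical space, every subspace of density $<\mathfrak c$ has a base of clopen sets. Their construction cannot pass this bound, since for $[0,1]$ it produces a connected space of cardinality $\mathfrak c$. It also gives no example of density below $\mathfrak c$, since a nontrivial connected metric space has $\mathfrak c$ distinct distances.

The paper [3] ends with three problems. Is there a nonseparably connected complete metric space in ZF? Is there a homogeneous one? Is there a locally connected nonseparably connected metric space?

### New results

Let $\kappa$ be an infinite cardinal. Call a metrizable space **$\kappa$-thin** if every subspace $A$ with $\operatorname{dens}A\le\kappa$ is strongly zero-dimensional, that is, $\dim A\le0$. Consider the condition

$(*_\kappa)$ *Some proper filter of sets is closed under intersections of $\kappa$ many members and is contained in no countably complete ultrafilter.*

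In the terminology of [2], this says that $\kappa^+$ is not $\omega_1$-strongly compact. It holds whenever there is no measurable cardinal $\le\kappa$ (see the proof of Corollary 6). So it is a theorem of ZFC for $\kappa=\mathfrak c$, $2^{\mathfrak c}$, $\beth_\omega$, and so on. If there are no measurable cardinals, it holds for every $\kappa$.

**Theorem 1.** *Assume $(*_\kappa)$. Every nonempty sequential space $X$ is the image of an economical $\kappa$-thin metric space $E$ under a monotone quotient map $\pi$. One can arrange any one of the following.*

*(a) $E$ is complete, and $\pi$ is hereditarily quotient if $X$ is Fréchet–Urysohn.*

*(b) $\pi$ is open, provided $X$ is first countable.*

*(c) $E$ is complete and $\pi$ is open, provided $X$ is completely metrizable.*

*If $X$ is connected, then in each case $E$ can also be taken connected and isometrically homogeneous.*

This contains the quoted theorems of [3] and [4]. The new conclusions are $\kappa$-thinness, homogeneity and openness. The hypothesis on $\kappa$ is exact.

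**Theorem 2.** *For an infinite cardinal $\kappa$ the following are equivalent.*

1. *$(*_\kappa)$ holds.*
2. *Every nonempty connected sequential space is a monotone quotient of a connected, complete, economical, isometrically homogeneous, $\kappa$-thin metric space.*
3. *Some nontrivial Boolean group has an invariant, economical, $\kappa$-thin metric in which all open balls are connected.*
4. *There is a connected countably tight space with more than one point whose connected subsets of cardinality $\le\kappa$ have at most one point.*

The group in (3) cannot be complete, because connected, locally connected complete metric spaces are arcwise connected [5, 6.3.11].

If economical metrics and homogeneity are not required, the least possible density is attained.

**Theorem 3.** *Every completely metrizable space $X$ is an open monotone image of an $\aleph_0$-thin complete metric space of density at most $\max(\aleph_1,\operatorname{dens}X)$. In particular, there is a nonseparably connected complete metric space of density $\aleph_1$.*

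*If there is no measurable cardinal $\le\kappa$, the first assertion also holds with "$\kappa$-thin" and $2^\kappa$ in place of "$\aleph_0$-thin" and $\aleph_1$.*

**Theorem 4 (ZF).** *There is a nonseparably connected complete metric space.*

Theorems 4, 2(2) and 2(3) answer the three problems of [3] affirmatively. Theorem 4 also answers Problem 1 of [9]. I know of no earlier solutions. I do not settle whether a nonseparably connected complete metric *group* exists.

The main step, in Sections 3 and 4, is to build one nontrivial connected complete $\kappa$-thin space. It then takes over the role played by arcs in the cobwebs of [3]. Except in Theorem 4, we work in ZFC.

## 2. Tools

A metric space has $\dim\le 0$ if and only if it has partitions into open sets of arbitrarily small mesh. This and the standard subspace, product and sum theorems [5, §§7.2–7.3] give the following.

**(T)** Subspaces and countable products of $\kappa$-thin spaces are $\kappa$-thin. A metrizable space is $\kappa$-thin if it is a countable union of $\kappa$-thin $F_\sigma$-sets, or any union of $\kappa$-thin open sets.

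We use two known facts about connectedness.

**(C1)** The domain of a monotone quotient map onto a connected space is connected [5, 6.1.28].

**(C2)** The limit of an inverse sequence of connected spaces with monotone hereditarily quotient surjective bonding maps is connected (Puzio [12, Theorem 11]; see the appendix of [3] for this form).

**Gluing.** Let $Y$ be a metric space. Let $N_i$ be metric spaces, each meeting $Y$ in two points whose distance is the same in $N_i$ and in $Y$. Assume the sets $N_i\setminus Y$ are pairwise disjoint. Extend the given metrics to $Y\cup\bigcup N_i$ by
$$d(x,y)=\min\{d(x,a)+d(a,b)+d(b,y):a\in N_i\cap Y,\ b\in N_j\cap Y\}$$
for $x\in N_i$, $y\in N_j$, $i\ne j$. For $y\in Y$ use the same formula with $b=y$. This is a metric in which $Y$ is closed and each $N_i\setminus Y$ is open.

## 3. Schemes

Let $T$ be a set. We regard a function $s:\omega+1\to T$ as a sequence with a formal limit $s(\omega)$. A function $f:T\to\{0,1\}$ *respects* $s$ if $f(s(n))=f(s(\omega))$ for all but finitely many $n$.

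A **$\kappa$-scheme** consists of a set $T$, distinct points $p,q\in T$, and a set $\mathcal S$ of functions $\omega+1\to T$ such that:

- **(S1)** every $f$ respecting all members of $\mathcal S$ is constant;
- **(S2)** for every $\mathcal S'\subseteq\mathcal S$ with $|\mathcal S'|\le\kappa$, some $f$ with $f(p)\ne f(q)$ respects all members of $\mathcal S'$.

Its *size* is $|T|+|\mathcal S|+\aleph_0$.

The next lemma is modelled on the classical link between sequentially continuous functions on Cantor cubes and large cardinals, due to Mazur [8] and Antonovskii and Chudnovskii [1].

**Lemma 5.** *Let $\mathcal F$ be a proper filter on a set $I$, closed under intersections of $\kappa$ members. Let $\mathcal A$ be a $\sigma$-algebra on $I$ such that no countably complete ultrafilter of $\mathcal A$ contains $\mathcal F\cap\mathcal A$. Then there is a $\kappa$-scheme of size at most $|\mathcal A|^{\aleph_0}$.*

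*Proof.* Identify sets with their indicator functions. Put $T=\mathcal A$, $p=\emptyset$ and $q=I$. Let $\mathcal S$ consist of all $s$ such that $s(n)\to s(\omega)$ pointwise on some member of $\mathcal F$. Any $\kappa$ of these sequences converge at a common point $i\in I$, and evaluation at $i$ verifies (S2).

Suppose a nonconstant $f$ respects all of $\mathcal S$. We may assume $f(\emptyset)=0$. Call a pair $(a,b)$ of members of $\mathcal A$ *good* if $a\subseteq b$, $f(a)=0$ and $f(b)=1$. Good pairs exist. We claim that some good pair $(a,b)$ has this property:

> $(\dagger)$ If $(a',b')$ is good, $a\subseteq a'\subseteq b'\subseteq b$, and $e\in\mathcal A$ is contained in $(b\setminus a)\setminus(b'\setminus a')$, then $f(a'\triangle e)=0$ and $f(b'\triangle e)=1$.

Otherwise, recursion gives good pairs $(a_n,b_n)$ with $a_n$ increasing and $b_n$ decreasing, pairwise disjoint sets $e_n$, and $x_n\in\{a_n,b_n\}$ with $f(x_n\triangle e_n)\ne f(x_n)$. A subsequence of $(x_n)$ is monotone, so it converges pointwise to some $x\in\mathcal A$. Along this subsequence $x_n\triangle e_n$ also converges to $x$. Since $f$ respects both sequences, this is a contradiction.

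Fix $(a,b)$ with $(\dagger)$. Put $J=b\setminus a$, and let $\varphi(c)=f(a\cup c)$ for $c\in\mathcal A$, $c\subseteq J$. Then $\varphi(\emptyset)=0$ and $\varphi(J)=1$. Moreover:

(i) If $\varphi(c)=1$, then $\varphi=1$ on supersets of $c$ and $\varphi=0$ on subsets of $J\setminus c$. This is $(\dagger)$ for the pair $(a,a\cup c)$.

(ii) If $c'\subseteq c$, $\varphi(c')=0$ and $\varphi(c)=1$, then $\varphi(c\setminus c')=1$. This is $(\dagger)$ for the pair $(a\cup c',a\cup c)$ and $e=c'$.

Hence exactly one of $c$ and $J\setminus c$ has value 1. If $\varphi(c)=\varphi(c')=1$, then $\varphi(c\setminus c')=0$ by (i), so $\varphi(c\cap c')=1$ by (ii). Thus
$$\mathcal U=\{c\in\mathcal A:\varphi(c\cap J)=1\}$$
is an ultrafilter of $\mathcal A$. It is countably complete because $f$ respects each decreasing sequence with its intersection as formal limit.

Let $c\in\mathcal F\cap\mathcal A$. The sets $a\cup(c\cap J)$ and $b$ agree on $c$. So the constant sequence $a\cup(c\cap J)$ with formal limit $b$ belongs to $\mathcal S$, and $c\in\mathcal U$. This contradicts the hypothesis and proves (S1). ∎

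**Corollary 6.** *If $(*_\kappa)$ holds, there is a $\kappa$-scheme. If there is no measurable cardinal $\le\kappa$, there is one of size at most $2^\kappa$.*

*Proof.* For the first assertion take $\mathcal A=\mathcal P(I)$.

For the second we use Ulam's matrix. Let $I=\kappa^+$, and let $\mathcal F$ be the filter of sets with bounded complement. Choose injections $e_\beta:\beta\to\kappa$ for $\beta<\kappa^+$. Let $\mathcal A$ be the $\sigma$-algebra generated by the sets
$$A(\alpha,S)=\{\beta>\alpha:e_\beta(\alpha)\in S\}\qquad(\alpha<\kappa^+,\ S\subseteq\kappa).$$
Then $|\mathcal A|^{\aleph_0}\le2^\kappa$.

Suppose a countably complete ultrafilter $\mathcal U$ of $\mathcal A$ contains $\mathcal F\cap\mathcal A$. For each $\alpha$, the family $\{S:A(\alpha,S)\in\mathcal U\}$ is a countably complete ultrafilter on $\kappa$. By hypothesis it is principal, say at $\xi_\alpha$. There are $\alpha\ne\alpha'$ with $\xi_\alpha=\xi_{\alpha'}=\xi$. Then $A(\alpha,\{\xi\})$ and $A(\alpha',\{\xi\})$ are disjoint members of $\mathcal U$, a contradiction. So Lemma 5 applies, and $\mathcal F$ also witnesses $(*_\kappa)$. ∎

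**Lemma 7.** *There is an $\aleph_0$-scheme of size $\aleph_1$.*

*Proof.* We begin with a variant of the classical plank. Let $T_0=\{p,q\}\cup(\omega_1\times\omega)$, and let $\mathcal S_0$ consist of:

- for each $\alpha<\omega_1$, the sequence $((\alpha,n))_{n<\omega}$ with formal limit $p$;
- for each infinite $\beta<\omega_1$ and each $n<\omega$, one injective enumeration of $\beta\times\{n\}$ with formal limit $q$.

If $f$ respects $\mathcal S_0$, then $f(p)=f(q)$. Indeed, each $\alpha$ has an $n$ with $f(\alpha,n)=f(p)$. One $n$ works for uncountably many $\alpha$, hence for infinitely many $\alpha$ below some $\beta$. Now use the enumeration of $\beta\times\{n\}$.

Any countably many members of $\mathcal S_0$ take their values in $\{p,q\}\cup(\gamma\times\omega)$ for some $\gamma<\omega_1$. Choose an injection $e:\gamma\to\omega$. Let $f_0$ be $0$ at $p$ and at the points $(\alpha,n)$ with $\alpha<\gamma$ and $n\ge e(\alpha)$, and let it be $1$ elsewhere. Then $f_0$ respects these sequences, and $f_0(q)=1$.

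Now let $T$ consist of $p$ and all finite words in the alphabet $\omega_1\times\omega$, with $q$ the empty word. For a word $w$ define $\iota_w:T_0\to T$ by $p\mapsto p$, $q\mapsto w$, and $t\mapsto wt$ for letters $t$. Let $\mathcal S$ consist of all $\iota_w\circ s$ with $s\in\mathcal S_0$.

If $f$ respects $\mathcal S$, then $f\circ\iota_w$ respects $\mathcal S_0$, so $f(w)=f(p)$ for every $w$. This proves (S1). For (S2), choose $f_0$ as above for the countably many members of $\mathcal S_0$ involved. Put $f(p)=0$ and $f(t_1\cdots t_k)=\prod_i f_0(t_i)$. Then $f(q)=1$ and $f\circ\iota_w=f(w)\cdot f_0$, which proves (S2). ∎

## 4. From a scheme to a connected space

A **$\kappa$-wire** is a connected, complete, $\kappa$-thin metric space with at least two points.

**Proposition 8.** *A $\kappa$-scheme of size $\lambda$ yields a $\kappa$-wire of density at most $\lambda$.*

We turn the scheme into a graph and then replace each edge by four small copies of the whole space. This is self-similar edge replacement, as in the familiar diamond and Laakso graphs.

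*Proof.* **The space.** Let $V=T\sqcup(\mathcal S\times(\omega+1))$. Put $d((s,m),(s,n))=2^{-\min(m,n)}$ for $m\ne n$, and let all other distances between distinct points be $1$. This is a complete ultrametric.

For each $(s,n)\in\mathcal S\times(\omega+1)$, glue an *edge*, an isometric copy of $[0,1]$, from $(s,n)$ to $s(n)\in T$. The resulting space $\Gamma$ has diameter at most 2 and density at most $\lambda$.

The space $\Gamma$ is complete. Indeed, the distances of a Cauchy sequence from $V$ converge. If the limit is positive, the sequence eventually stays in one edge. If it is zero, the nearest points of $V$ form a Cauchy sequence, whose limit is also the limit of the given sequence.

Divide each edge into four closed arcs of length $1/4$, called *laps*. Define $h,\tau:\Gamma\to[0,1]$ by
$$h(x)=\frac{d(x,p)}{d(x,p)+d(x,q)},\qquad \tau(x)=1-|4d(x,V)-1|.$$
Then $h^{-1}(0)=\{p\}$ and $h^{-1}(1)=\{q\}$. Also
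$$|h(x)-h(y)|\le \frac{d(x,y)}{d(x,p)+d(x,q)}\le d(x,y).$$
The map $\tau$ vanishes on $V$ and sends each lap onto $[0,1]$ by a similarity of ratio 4. Let
$$M=\{x\in\Gamma^\omega:\tau(x_n)=h(x_{n+1})\text{ for all }n\},\qquad \rho(x,y)=\max_n4^{-n}d(x_n,y_n).$$
As a closed subset of $\Gamma^\omega$, the space $M$ is complete. It has diameter at most 2 and density at most $\lambda$.

Let $V^+=\tau^{-1}(\{0,1\})$, the union of $V$ and the endpoints of all laps. For $v\in V^+$ there is exactly one point $\hat v\in M$ with initial coordinate $v$. It is $(v,p,p,\dots)$ if $\tau(v)=0$, and $(v,q,p,p,\dots)$ if $\tau(v)=1$. The map $v\mapsto\hat v$ is isometric on $V$.

For a lap $\ell$ define $c_\ell:M\to M$ by
$$c_\ell(x)=\big((\tau|_\ell)^{-1}(h(x_0)),x_0,x_1,\dots\big).$$
This is a similarity of ratio $1/4$ onto $\{x\in M:x_0\in\ell\}$. It sends $\{\hat p,\hat q\}$ onto $\{\hat u,\hat v\}$, where $u,v$ are the endpoints of $\ell$. We have
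$$M=\hat V\cup\bigcup_\ell c_\ell(M).\tag{1}$$

**$M$ is connected.** Let $F:M\to\{0,1\}$ be continuous. We first show:
$$\text{if } Fc_\ell(\hat p)=Fc_\ell(\hat q)\text{ for every lap }\ell,\text{ then }F(\hat v)\text{ is the same for all }v\in V^+.\tag{2}$$
Under this hypothesis, $f(v)=F(\hat v)$ is constant on the five division points of each edge. So $f(s(n))=f((s,n))$ for all $s\in\mathcal S$ and $n\le\omega$. Since $(s,n)\to(s,\omega)$ in $V$, the restriction $f|_T$ respects $\mathcal S$. It is constant by (S1). Every point of $V^+$ lies in $T$ or on an edge with an endpoint in $T$, so (2) follows.

Suppose $F(\hat p)\ne F(\hat q)$. By (2), some $Fc_{\ell_1}$ also separates $\hat p$ from $\hat q$. Repeating this, we obtain laps $\ell_1,\ell_2,\dots$ such that $F$ is nonconstant on every set $c_{\ell_1}\cdots c_{\ell_n}(M)$. These sets decrease and their diameters tend to zero. So the points $c_{\ell_1}\cdots c_{\ell_n}(\hat p)$ converge to a point of discontinuity of $F$, a contradiction.

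Thus $F(\hat p)=F(\hat q)$ for *every* continuous $F:M\to\{0,1\}$. Applying this to the maps $Fc_\ell$, we see that the conclusion of (2) holds for every such $F$. In particular $F(c_\ell(\hat p))=F(\hat p)$. Induction on $n$ now gives
$$F(c_{\ell_1}\cdots c_{\ell_n}(\hat v))=F(\hat p)\qquad(n\ge0,\ v\in V^+).$$
These points are dense in $M$, by iterating (1). So $F$ is constant.

**$M$ is $\kappa$-thin.** Let $A\subseteq M$ have a dense subset $D$ with $|D|\le\kappa$. Let $\Gamma'$ be the union of $V$ and those edges whose interiors contain a coordinate of a point of $D$. There are at most $\kappa$ such edges. Since $\Gamma'$ is closed, $A\subseteq M':=M\cap(\Gamma')^\omega$.

Let $\mathcal S'$ be the set of $s$ for which some edge with index $(s,n)$ lies in $\Gamma'$. Take $f$ from (S2). Extend it to $V$ by $f((s,n))=f(s(n))$ for $s\in\mathcal S'$ and $f((s,n))=0$ otherwise. This function is continuous on $V$ and agrees at the two ends of each edge of $\Gamma'$. Extending it to be constant on these edges gives a continuous function on $\Gamma'$. Hence $x\mapsto f(x_0)$ defines an open partition of $M'$ of mesh at most 2 that separates $\hat p$ from $\hat q$.

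Suppose $\mathcal P$ is an open partition of $M'$ of mesh at most $\varepsilon\le2$, with $\hat p$ and $\hat q$ in different members $B_p$ and $B_q$. It suffices to construct another such partition of mesh at most $3\varepsilon/4$.

Below, $\ell$ ranges over the laps in $\Gamma'$, so that $c_\ell(M')=\{x\in M':x_0\in\ell\}$. Put $V'=V^+\cap\Gamma'$. For $v\in V'$ let
$$\operatorname{St}(v)=\{\hat v\}\cup\bigcup\{c_\ell(B):B\in\mathcal P,\ \hat v\in c_\ell(B)\}.$$
The new partition consists of:

- the sets $c_\ell(B)$ with $B\in\mathcal P\setminus\{B_p,B_q\}$;
- the sets $\operatorname{St}(v)$ with $v\in V'\setminus V$;
- the sets $\bigcup_{v\in K}\operatorname{St}(v)$, where $K$ is an open ball of radius $\varepsilon/4$ in the ultrametric space $V$.

Distinct sets $c_\ell(M')$ meet only in points $\hat v$. Each of $c_\ell(B_p)$ and $c_\ell(B_q)$ contains exactly one such point, and the other sets $c_\ell(B)$ contain none. So we do have a partition, and it separates $\hat p$ from $\hat q$. Each $c_\ell(B)$ and each $K$ has diameter at most $\varepsilon/4$, so the mesh is at most $3\varepsilon/4$.

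It remains to check that each point is interior to the member containing it. If $x_0$ is interior to a lap $\ell$, then $c_\ell(M')$ is a neighbourhood of $x$ in $M'$, and the assertion follows because $\mathcal P$ is open.

Now let $y\in M'$ be sufficiently close to $\hat v$, where $v\in V'$. Its tail $(y_1,y_2,\dots)$ lies in $B_p$ if $\tau(v)=0$, and in $B_q$ if $\tau(v)=1$. If $v\notin V$, then $y_0$ lies in one of the two laps ending at $v$, so $y\in\operatorname{St}(v)$. If $v\in V$, there is $v'\in V$ with $d(v,v')<\varepsilon/4$ such that $y_0$ equals $v'$ or lies in a lap ending at $v'$. Then $y\in\operatorname{St}(v')$. In both cases $y$ and $\hat v$ lie in the same member. ∎

**Proof of Theorem 4.** Let $T=[0,1]$, $p=0$ and $q=1$. Consider the sequences $[l_0,r_0]\supset[l_1,r_1]\supset\cdots$ of nondegenerate subintervals in which each term is the left or right half of the preceding one. For each of them, put into $\mathcal S$ the sequence $(l_0,r_0,l_1,r_1,\dots)$, with its actual limit as formal limit.

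If $f(l)\ne f(r)$, exactly one half of $[l,r]$ has different values of $f$ at its ends. So bisection defines a member of $\mathcal S$ that $f$ does not respect. This proves (S1). Given countably many members of $\mathcal S$, Cantor's diagonal argument gives $t\in(0,1)$ different from all their limits. The indicator of $(t,1]$ verifies (S2). Neither argument uses choice.

Apart from the density estimate, which is not needed here, the proof of Proposition 8 could use choice in only two places.

The first is the selection of $\ell_1,\ell_2,\dots$. Here there is an explicit rule. Given a continuous $F$ with $F(\hat p)\ne F(\hat q)$, put $f(v)=F(\hat v)$. Bisection of $[0,1]$ defines $s\in\mathcal S$ not respected by $f|_T$. Since $f$ is continuous on $V$, there is a least $n\le\omega$ with $f((s,n))\ne f(s(n))$. On the corresponding edge, take the first lap whose endpoints have different values.

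The second is the count of the edges of $\Gamma'$. An enumeration of the countable set $D$ gives an enumeration of these edges, and hence of $\mathcal S'$.

So ZF proves that $M$ is connected and complete, and that each separable subspace has open partitions of arbitrarily small mesh. Hence $M$ is nonseparably connected. ∎

## 5. Making the fibres connected

We start from a map $g:Z\to X$ with zero-dimensional domain and replace each fibre by its join with itself, using a wire in place of the interval. In the powers $D^\omega$ below, $D$ is discrete.

**Lemma 9.** *Let $M$ be a $\kappa$-wire, let $Z\subseteq D^\omega$, and let $g:Z\to X$ be a surjective map. Give*
$$W=\{(u,v)\in Z^2:g(u)=g(v)\}$$
*either (α) the discrete topology or (β) the subspace topology. There are a $\kappa$-thin metric space $E$ and a monotone surjection $\pi:E\to X$ with the following properties.*

1. *If $g$ is quotient or hereditarily quotient, so is $\pi$. In case (β), if $g$ is open, so is $\pi$.*
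2. *$E$ is complete if $Z$ is closed in $D^\omega$ and, in case (β), $W$ is closed in $Z^2$.*
3. *If $M$ is economical, so is $E$.*
4. *$\operatorname{dens}E\le\max(\operatorname{dens}W,\operatorname{dens}M)$.*
5. *If $|g(B)|\le\operatorname{dens}B$ for all $B\subseteq Z$, then $|\pi(A)|\le\operatorname{dens}A$ for all $A\subseteq E$.*

*Proof.* Define $j:D^\omega\to c_0(\omega\times D)$ by $j(u)=\sum_n2^{-n}e_{(n,u_n)}$, where the $e_{(n,d)}$ are the unit vectors. Then $\|j(u)\|=1$, and $\|j(u)-j(v)\|=\max\{2^{-n}:u_n\ne v_n\}$ for $u\ne v$. So $j$ is a closed embedding.

In case (α) regard $W$ as the closed set of constant sequences in $W^\omega$. In case (β) regard it as a subspace of $(D\times D)^\omega$. Write $j'$ for the corresponding embedding of $W$ in a $c_0$-space.

Fix distinct $p,q\in M$. For $w=(u,v)\in W$ and $m\in M$ put
$$\Phi(w,m)=\big(m,\ d(m,q)\,j(u),\ d(m,p)\,j(v),\ d(m,p)d(m,q)\,j'(w)\big).$$
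Let $E=\Phi(W\times M)$, with the maximum of the four coordinate metrics. The map $\Phi$ is continuous, which gives (4).

The point $\Phi(w,p)$ depends only on $u$, and $\Phi(w,q)$ depends only on $v$. The sets $E_p$ and $E_q$ of such points are closed copies of $Z$. Their complement is homeomorphic, via $\Phi$, to $W\times(M\setminus\{p,q\})$. So $E$ is $\kappa$-thin by (T).

On the open set $E\setminus E_q$, the second coordinate determines $u$ continuously. On $E\setminus E_p$, the third determines $v$ continuously. Hence
$$\pi(\Phi(w,m))=g(u)=g(v)$$
defines a continuous surjection, and (5) holds.

The fibre $\pi^{-1}(x)$ is the union of the connected sets $\Phi(\{(u,v)\}\times M)$ with $u,v\in g^{-1}(x)$. The sets for $(u,v)$ and $(u',v')$ both meet the set for $(u,v')$. So the fibre is connected.

(1) The restriction of $\pi$ to $E_p$ is a copy of $g$, which gives the first assertion. In case (β), for open $U,U'\subseteq Z$ and nonempty open $O\subseteq M$,
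$$\pi\Phi\big(((U\times U')\cap W)\times O\big)=g(U)\cap g(U').$$
So $\pi\Phi$ is open if $g$ is. Since $\Phi$ is a continuous surjection, $\pi$ is then open too.

(2) Under the hypotheses, $j(Z)$ and $j'(W)$ are closed. Let $\Phi(w_k,m_k)$ be a Cauchy sequence, with $w_k=(u_k,v_k)$. Then $m_k$ converges to some $m$. If $m\ne p,q$, the fourth coordinate shows that $w_k$ converges in $W$, so the sequence converges in $E$. If $m=p$, the second coordinate shows that $u_k$ converges to some $u\in Z$, and the last two coordinates tend to zero. The limit is then $\Phi((u,u),p)$. The case $m=q$ is symmetric.

(3) Let $A\subseteq E$. Let $\Delta$ be the set of distances among $p$, $q$ and the first coordinates of points of $A$. Then $|\Delta|\le\operatorname{dens}A$. Every entry of the other three coordinates has the form $2^{-n}r$ or $2^{-n}rr'$ with $r,r'\in\Delta$. The norm of a vector in $c_0$ is attained at an entry. So each distance in $A$ belongs to $\Delta$ or is a difference of two such numbers. ∎

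We need three classical choices of $g$. The first goes back to Franklin [6], and the other two are forms of Ponomarev's construction [11].

**(Za) $X$ is sequential.** Let $C$ be the discrete set of all continuous maps $\omega+1\to X$. Put $Z=C\times(\omega+1)$ and $g(s,n)=s(n)$. Since $\omega+1$ embeds in $2^\omega$, the space $Z$ embeds as a closed set in $(C\sqcup\{0,1\})^\omega$. The map $g$ is quotient by the definition of a sequential space. Also $|B|\le\operatorname{dens}B$ for all $B\subseteq Z$.

If $X$ is Fréchet–Urysohn, then $g$ is hereditarily quotient. Indeed, suppose $U\supseteq g^{-1}(x)$ is open and $x\notin\operatorname{Int}g(U)$. Some $s\in C$ has $s(\omega)=x$ and $s(n)\notin g(U)$ for all $n<\omega$. This is impossible, because $(s,n)\to(s,\omega)\in U$.

**(Zb) $X$ is first countable.** Let $D$ be the set of pairs $(U,y)$ with $U$ open and $y\in X$. Let $Z$ consist of the sequences $(U_n,y_n)$ such that $y_n$ is eventually equal to some point $x$ and $\{U_n\}$ is a neighbourhood base at $x$. Send this sequence to $x$. The set of members of $Z$ with prescribed initial segment $(U_i,y_i)_{i\le n}$ is mapped onto $U_0\cap\dots\cap U_n$. So $g$ is a continuous open surjection.

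**(Zc) $X$ is a complete metric space.** Let $D$ be a base of nonempty sets with $|D|\le\operatorname{dens}X$. Let $Z$ be the closed set of sequences $(U_n)\in D^\omega$ with $\overline{U_{n+1}}\subseteq U_n$ and $\operatorname{diam}U_n\le2^{-n}$. Send this sequence to the point of $\bigcap U_n$. A nonempty basic set prescribing $U_0,\dots,U_n$ is mapped onto $U_n$. So $g$ is a continuous open surjection. The subspace $W\subseteq Z^2$ is closed, and $\operatorname{dens}W\le\operatorname{dens}X$.

**Proof of Theorem 3.** Proposition 8 with Lemma 7 gives an $\aleph_0$-wire of density at most $\aleph_1$. It is nonseparably connected, so its density is exactly $\aleph_1$. If there is no measurable cardinal $\le\kappa$, Proposition 8 with Corollary 6 gives a $\kappa$-wire of density at most $2^\kappa$. Apply Lemma 9(β) to these wires and (Zc). ∎

The next step uses the inverse limit device of [3].

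**Lemma 10.** *If there is a $\kappa$-wire, there is an economical $\kappa$-wire.*

*Proof.* Let $M_0$ be a $\kappa$-wire. Given $M_n$, apply Lemma 9(α), with the wire $M_0$, to the map (Za) for $X=M_n$. We get a complete $\kappa$-thin space $M_{n+1}$ and a monotone hereditarily quotient surjection $\pi_n:M_{n+1}\to M_n$ with $|\pi_n(A)|\le\operatorname{dens}A$ for all $A$. By (C1), $M_{n+1}$ is connected.

Give the inverse limit $N$ the metric $\max_n2^{-n}\min(1,d(x_n,y_n))$. It is complete, $\kappa$-thin by (T), and connected by (C2). It maps onto $M_0$, so it is a $\kappa$-wire. For $A\subseteq N$ we have
$$|\operatorname{pr}_n(A)|=|\pi_n(\operatorname{pr}_{n+1}(A))|\le\operatorname{dens}A.$$
Every distance is attained at some coordinate, so $N$ is economical. ∎

## 6. Homogeneity and the proof of Theorem 1

**Lemma 11.** *Let $Y$ be a nonempty connected, economical, $\kappa$-thin metric space. There is an isometrically homogeneous metric space $H$ with the same three properties that is homeomorphic to $Y\times H'$ for some connected $H'$. If $Y$ is complete, so is $H$.*

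*Proof.* Put $J=Y\times\omega_1$, and define $o\in Y^J$ by $o_{(y,\xi)}=y$. Let
$$H=\{x\in Y^J:\text{for each }\varepsilon>0,\ d(x_i,o_i)<\varepsilon\text{ for all but finitely many }i\},$$
with the supremum metric. Every distance is attained at some coordinate, and $H$ is complete if $Y$ is.

The points differing from $o$ in finitely many coordinates are dense. They form a union of finite powers of $Y$, all containing $o$. So $H$ is connected. Splitting off one coordinate gives $H\cong Y\times H'$, where $H'$ is connected for the same reason.

*Homogeneity.* A point $x\in H$ differs from $o$ in only countably many coordinates. So $\{i:x_i=y\}$ has cardinality $\aleph_1$ for every $y\in Y$. Hence $x=o\circ\sigma$ for some permutation $\sigma$ of $J$. Replacing $o$ by $x$ in the definition of $H$ does not change $H$. Therefore $z\mapsto z\circ\sigma$ is an isometry of $H$ onto itself, and it takes $o$ to $x$.

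*The metric is economical.* Let $A\subseteq H$ have density $\lambda$. By considering a dense subset, we see that at most $\lambda$ coordinates are nonconstant on $A$. Each of them contributes at most $\lambda$ distances.

*Thinness.* Let $\operatorname{dens}A\le\kappa$ and $\varepsilon>0$. For each $i\in J$, take an open partition of $\operatorname{pr}_i(A)$ of mesh at most $\varepsilon$, and merge all its members that meet the ball $B(o_i,\varepsilon)$. The resulting partition $\mathcal P_i$ has mesh at most $4\varepsilon$.

Call $x,y\in A$ equivalent if $x_i$ and $y_i$ lie in the same member of $\mathcal P_i$ for every $i$. The classes have diameter at most $4\varepsilon$. To see that they are open, fix $x\in A$. For all but finitely many $i$ we have $d(x_i,o_i)<\varepsilon/2$, and at these coordinates the condition holds whenever $d(x,y)<\varepsilon/2$. The remaining finitely many conditions are open. ∎

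**Proof of Theorem 1.** By Corollary 6, Proposition 8 and Lemma 10, there is an economical $\kappa$-wire. Apply Lemma 9 with this wire. Use (Za) and (α) for (a), (Zb) and (β) for (b), and (Zc) and (β) for (c).

If $X$ is connected, the resulting space $E$ is connected by (C1). Replace it by $H\cong E\times H'$ from Lemma 11, and compose $\pi$ with the projection onto $E$. The new fibres $\pi^{-1}(x)\times H'$ are connected. The projection is an open surjection, so the composition is quotient, hereditarily quotient or open whenever $\pi$ is. ∎

## 7. Proof of Theorem 2

Theorem 1 gives (1)⇒(2). A nontrivial connected $\kappa$-thin metric space satisfies (4). So (3)⇒(4), and taking $X=[0,1]$ gives (2)⇒(4).

### (1)⇒(3)

Let $N$ be an economical $\kappa$-wire, and fix distinct $p,q\in N$. Replacing $d$ by $\min(1,d/d(p,q))$, we may assume $\operatorname{diam}N=d(p,q)=1$.

Put $L_0=N$. Form $L_{n+1}$ by gluing to each two-point set $\{x,y\}\subseteq L_n$, along $\{p,q\}$, a copy of $N$ scaled by $d(x,y)$. In the metric space $L=\bigcup_nL_n$, any two points $x,y$ lie in a connected set of diameter $d(x,y)$.

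Each $L_n$ is closed in every later $L_k$, hence in $L$. Each $L_{n+1}\setminus L_n$ is a topological sum of copies of $N\setminus\{p,q\}$. So $L$ is $\kappa$-thin by (T).

Each $L_n$ is economical, by induction. Indeed, a set $A\subseteq L_{n+1}$ of density $\lambda$ meets at most $\lambda$ of the disjoint open copies of $N\setminus\{p,q\}$. Add their attaching points to $A$. Every distance in $A$ is then a sum of at most three distances, each within $A\cap L_n$ or within the intersection of $A$ with one of these copies of $N$. This gives at most $\lambda$ values. Since any two points of $L$ lie in a common $L_n$, the space $L$ is economical too.

We now use Graev's construction [7]. Let $G$ be the group of finite subsets of $L$ of even cardinality, with symmetric difference written as $+$. Let $\|a\|$ be the least value of $\sum_i d(x_i,y_i)$ over all partitions of $a$ into pairs $\{x_i,y_i\}$. The union of a pairing of $a$ and a pairing of $b$ splits into cycles and paths, and the endpoints of the paths pair up $a+b$. Hence $\|a+b\|\le\|a\|+\|b\|$, and $\|a+b\|$ is an invariant metric.

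*Balls are connected.* Take an optimal pairing of $a$, and connected sets $C_i\ni x_i,y_i$ of diameter $d(x_i,y_i)$. The map $(z_i)\mapsto\sum_i(\{x_i\}+\{z_i\})$ is continuous on $\prod_i C_i$. Its image is connected, contains $0$ and $a$, and consists of elements of norm at most $\|a\|$.

For the remaining properties we use an observation.

> $(\ddagger)$ If distinct points of $a$ are at distance at least $2r$ and $\|a+b\|<r$, then $b$ meets each of the disjoint balls $B(x,r)$, $x\in a$.

Indeed, an optimal pairing of $a+b$ pairs each $x\in a\setminus b$ with a point at distance less than $r$. That point is not in $a$, so it is in $b$.

*$G$ is $\kappa$-thin.* By $(\ddagger)$, the sets $\{a:|a|\le n\}$ are closed. So $G_n=\{a:|a|=n\}$ is an $F_\sigma$-set. Let $n>0$ be even, and let $U_1,\dots,U_n\subseteq L$ be disjoint open sets. The map $(x_i)\mapsto\{x_1,\dots,x_n\}$ from $\prod U_i$ to $G_n$ is continuous and injective, and it is open by $(\ddagger)$. The images of such maps cover $G_n$. Now apply (T).

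*$G$ is economical.* Let $D$ be dense in $A\subseteq G$, with $|D|\le\operatorname{dens}A$. By $(\ddagger)$, every member of $A$ is contained in the closure $S$ of $\bigcup D$ in $L$. We have $\operatorname{dens}S\le\operatorname{dens}A$, and every distance in $A$ is a finite sum of distances in $S$.

### (4)⇒(1)

We use an ultrafilter limit, the standard tool in reflection arguments with $\omega_1$-strongly compact cardinals (compare [2], [14]).

Suppose $(*_\kappa)$ fails, and let $X$ be connected and countably tight. Let $I$ be the set of subsets of $X$ of cardinality at most $\kappa$. The sets $\{A\in I:B\subseteq A\}$, for $B\in I$, generate a proper filter closed under intersections of $\kappa$ members. Extend it to a countably complete ultrafilter $\mathcal U$.

We claim that for all $x,y\in X$ there is $A(x,y)\in I$ containing $x$ and $y$ in which no relatively clopen set separates them. If not, choose for each $A\in I$ containing $x,y$ a continuous $f_A:A\to\{0,1\}$ with $f_A(x)=0$ and $f_A(y)=1$. Define
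$$f(z)=\lim_{A\to\mathcal U}f_A(z)\qquad(z\in X).$$
By countable completeness, on each countable subset of $X$ the function $f$ agrees with some $f_A$. So $f$ is continuous on countable subspaces, and hence continuous by countable tightness. As $f(x)\ne f(y)$, this contradicts connectedness.

Given two points of $X$, closing off in $\omega$ steps produces a set $Y$ of cardinality at most $\kappa$ that contains them and satisfies $A(x,y)\subseteq Y$ for all $x,y\in Y$. No clopen subset of $Y$ separates two of its points, so $Y$ is connected. Thus (4) fails. ∎

## References

1. M. Ya. Antonovskii, D. V. Chudnovskii, *Some questions of general topology and Tikhonov semifields II*, Russian Math. Surveys 31 (1976), 69–128.
2. J. Bagaria, M. Magidor, *On $\omega_1$-strongly compact cardinals*, J. Symb. Log. 79 (2014), 266–278.
3. T. Banakh, M. Vovk, M. R. Wójcik, *Nonseparably connected complete metric spaces*, arXiv:0903.4781.
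4. T. Banakh, M. Vovk, M. R. Wójcik, *Connected economically metrizable spaces*, Fund. Math. 212 (2011), 145–173; arXiv:0901.0236.
5. R. Engelking, *General Topology*, Heldermann, Berlin, 1989.
6. S. P. Franklin, *Spaces in which sequences suffice*, Fund. Math. 57 (1965), 107–115.
7. M. I. Graev, *Free topological groups*, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948), 279–324.
8. S. Mazur, *On continuous mappings on Cartesian products*, Fund. Math. 39 (1952), 229–238.
9. M. Morayne, M. R. Wójcik, *A nonseparably connected metric space as a dense connected graph*, arXiv:0811.2808.
10. R. Pol, *Two examples of non-separable metrizable spaces*, Colloq. Math. 33 (1975), 209–211.
11. V. I. Ponomarev, *Axioms of countability and continuous mappings*, Bull. Acad. Polon. Sci. 8 (1960), 127–134.
12. E. Puzio, *Limit mappings and projections of inverse systems*, Fund. Math. 80 (1973), 57–73.
13. P. Simon, *A connected, not separably connected metric space*, Rend. Istit. Mat. Univ. Trieste 32, Suppl. 2 (2001), 127–133.
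14. T. Usuba, *A note on $\delta$-strongly compact cardinals*, arXiv:2001.02124.
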